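# Optimal contraction width of compressed tensor networks for $p$-spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of solving $p$-spin models by tensor network contraction with lossless bond compression. For leaf-free 3-spin instances, in which each of the $n$ spins appears in two interactions, earlier numerics indicated a subexponential runtime of unknown form. We prove that the best contraction order that keeps its clusters connected has width $\Theta(\sqrt n)$. We then construct an order that uses outer products and lowers the runtime to $\exp[O(n^{1/7}\log^6 n)]$, and we prove that the exponent $1/7$ is optimal. For random instances with any $p\ge3$, we prove that past the dynamical transition every contraction order and every compression schedule produces a tensor of size $2^{\Omega(n)}$. All three results rest on an exact description of what repeated compression computes.

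## I. Introduction

Tensor networks (TNs) give a uniform way to evaluate partition functions and to count solutions of constraint satisfaction problems. The cost of plain contraction is exponential in the treewidth of the network [1], which is linear in the system size for typical sparse random instances. Compressing bonds during the contraction can lower this cost [2], but the size of the gain is hard to predict.

The $p$-spin model is a natural place to ask this question. Its ground states solve a linear system modulo 2, so Gaussian elimination counts them in polynomial time. Yet it becomes glassy at a density $\alpha_d$ of interactions, where leaf removal starts to leave a core [3]. Algorithms that use linear algebra modulo 2 explicitly can beat treewidth in related networks [4,5]. Bond compression sees only the numerical entries of two tensors at a time.

Lanthier, Côté and Kourtis [6] showed that lossless compression performs leaf removal, and is therefore efficient below $\alpha_d$. Their other findings are numerical and concern particular contraction orders. Above $\alpha_d$ they observed superpolynomial runtimes. On a leaf-free ensemble they observed a sublinear contraction width, but could not identify its functional form.

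In this work, we determine the optimal width in both settings and give an order that is asymptotically better than the best one found in Ref. [6]. The runtime is exponential in the width, and the results are as follows.

| Ensemble | Orders | Ref. [6] (numerical) | Optimal width (proved here) |
|---|---|---|---|
| random, $\alpha>\alpha_d$ | all | superpolynomial time | $\Theta(n)$ |
| leaf-free | connected | sublinear width | $\Theta(n^{1/2})$ |
| leaf-free | all | sublinear width | $n^{1/7}(\log n)^{\pm O(1)}$ |

The closest earlier work on the last row is that of Hendrey, Norin, Steiner and Turcotte [7]. They showed that several models of sparse random graphs with maximum average degree $d$ have twin-width $n^{(d-2)/(2d-2)+o(1)}$. Our leaf-free networks have $d=12/5$, which gives the exponent $1/7$, and we adapt their counting argument and their random labelling. A twin-width bound alone does not bound the size of a tensor, because the bonds of an outer product need not compress. The new step is to force this compression, which we identify with Stallings folding [8].

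We also draw on local reductions of codes on graphs [9], on the tree picture behind belief propagation gauging [2,10], and on the treatment of degree-two variables by Achlioptas and Molloy [11]. Deriving a width lower bound from expansion is in the spirit of Ref. [12].

## II. Definitions

### A. The $p$-spin model

An instance is a bipartite graph $G$ with $n$ variable nodes and $m$ clause nodes of degree $p$. Its zero-energy states solve $A\vec x=\vec b \bmod 2$, where $A$ is the biadjacency matrix. As in Ref. [6], we take $\vec b=0$. Any satisfiable $\vec b$ reduces to this case by spin flips, which change no tensor dimension.

In the *random ensemble*, $G$ has $m=\alpha n$ distinct uniformly random clauses, with $p\ge3$ and $\alpha$ fixed. Its *core* is what remains after repeatedly deleting variables of degree at most one together with their clauses.

In the *leaf-free ensemble*, the clauses are the vertices of a uniformly random connected cubic graph, and one variable sits on each edge. Then $G$ has $N=5n/3$ nodes and $2n$ edges.

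We write w.h.p. for probability $1-o(1)$, and $c,C$ for positive constants that may change from line to line. Logarithms are in base 2. We compute probabilities in the configuration model, which matches clause half-edges to variable half-edges uniformly. For our degree sequences this model gives a valid instance with probability bounded away from zero [13], so w.h.p. statements transfer.

### B. Tensor networks

Each variable carries a COPY tensor, equal to 1 when all its binary indices agree and 0 otherwise. Each clause carries an XOR tensor, the indicator that its indices sum to zero. With two indices, these tensors coincide. We regard every pair of tensors as sharing one *bond*, which has dimension one if they have no common index. We assume exact arithmetic and ignore nonzero scalar prefactors.

There are two operations.

- A *contraction* replaces two tensors by their product over their bond. If the bond has dimension one, this is an outer product.
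- A *refactorization* replaces $T_A,T_B$ by two tensors with the same other indices and the same product $T_AT_B$. *Lossless compression* is the QR/SVD refactorization that lowers the bond dimension to the rank of $T_AT_B$.

A *run* is a sequence of these operations that ends with a single tensor. Its *width* $W$ is the largest value of $\log(\text{number of entries})$ over all tensors present at any time. The *cluster* of a tensor is the set of nodes of $G$ contracted into it. A run is *connected* if all its clusters are connected in $G$. The edge-betweenness orders, which performed best in Ref. [6], are connected.

Our lower bounds hold for arbitrary runs. Our upper bounds use the algorithm of Ref. [6] unchanged: before each contraction, *sweep* over the bonds, compressing each one, until no dimension decreases. This takes $2^{O(W)}\mathrm{poly}(n)$ arithmetic operations.

### C. Graphical simplifications

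A *diagram* is a network of COPY and XOR tensors, called *pieces*, that are grouped into *bags*. Each bag stands for the tensor obtained by contracting its pieces. Edges between different bags are *legs*, so a bond with $k$ legs has dimension $2^k$. In our diagrams, legs join pieces of the same type.

Adjacent pieces of the same type *fuse* into one piece of that type [14]. Fusing inside a bag, and deleting loops, does not change its tensor. The fusion rule also shows that the following two moves are refactorizations.

- **Fold.** If a piece has two legs into the same bag, identify their far ends and keep one leg.
- **Prune.** If a piece has one leg and no other edge, fuse it into its neighbor.

## III. Methodology

### A. What a sweep computes

Call two networks *equivalent* if refactorizations lead from one to the other. Contracting the same pair of tensors in equivalent networks gives equivalent networks. Indeed, a refactorization of $(T_A,T_B)$ is also one of $(T_AT_{A'},T_B)$, and it leaves $T_AT_B$ unchanged.

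We *unroll* a network as follows. Take the universal cover of the complete graph on its tensors, which is a tree, and place a copy of $T_A$ at every vertex above $A$. Let $\mathcal S$ be a finite subtree containing a lift of the bond $e$. Contract the tensors of $\mathcal S$, leaving open the bonds that exit $\mathcal S$. Let $r_e(\mathcal S)$ be the rank of the result as a matrix between the two sides of $e$, and set

$$\rho_e=\min_{\mathcal S} r_e(\mathcal S).$$

**Lemma 1.** *Equivalent networks have the same $\rho_e$. The dimension of $e$ is always at least $\rho_e$, and it equals $\rho_e$ once sweeping has converged.*

*Proof.* Enlarging $\mathcal S$ applies linear maps on the two sides of $e$, so it cannot increase $r_e$. The lifts of a bond $f$ form a matching in the tree. We can therefore enlarge any $\mathcal S$ until no lift of $f$ exits it, and then refactorizing $f$ does not change its contraction. This proves invariance.

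The contraction of $\mathcal S$ factors through $e$, which gives the inequality. After convergence, every tensor is injective as a map from any one bond to its remaining indices. By composition, both halves of $\mathcal S$ are injective on $e$. Their product then has rank equal to the dimension of $e$. ∎

The converged bond dimensions thus depend only on the current clusters. We may compute them in any equivalent diagram.

### B. Graphical contraction for random instances

#### 1. The core

We use the following known facts [15,16]. The threshold is $\alpha_d=\min_{\mu>0}f(\mu)$, where $f(\mu)=\mu/[p(1-e^{-\mu})^{p-1}]$. For $\alpha>\alpha_d$, let $\mu$ be the larger root of $f(\mu)=\alpha$. Then w.h.p. the core has $\Lambda=(\mu(1-e^{-\mu})+o(1))n$ edges, and it has $n_j=(e^{-\mu}\mu^j/j!+o(1))n$ variables of each fixed degree $j\ge2$. Given its degrees, the core is uniformly distributed.

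Call a core variable *light* if it has degree two and *heavy* otherwise. The logarithmic derivative of $f$ is $[1-(p-1)\mu/(e^\mu-1)]/\mu$, which is positive at the larger root. Hence, for a constant $\theta$,

$$2(p-1)n_2/\Lambda\le\theta<1 .$$

Chebyshev's inequality applied to the degrees in $G$ also gives $\sum_v2^{\deg v}\le Cn$ w.h.p. We condition on a core degree sequence with these properties.

**Lemma 2.** *For each $\eta>0$ there is $\delta>0$ such that the following hold w.h.p.*

*(a) In every subgraph of the core with $h\le\delta n$ heavy variables, the number of edges exceeds the number of nodes by at most $\eta h$.*

*(b) For fixed $h$, at most $\log n$ nodes are joined to a cycle by a path, possibly empty, such that the cycle and path contain at most $h$ heavy variables.*

*Proof.* Consider subgraphs formed by $j$ marked nodes and $t\ge j$ internally disjoint paths, possibly closed, between marked nodes, with at most $h$ unmarked heavy variables. We claim that when $(t+h)/n$ is small enough, their expected number is at most

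$$C^{t+h}\,t^t\,n^{j-t}/j!\,. \tag{1}$$

The marked nodes and their half-edges can be chosen in at most $(Cn)^j/j!$ ways. These half-edges can be paired into path ends in at most $(2t)^t$ ways.

Now fix the sequence of light and heavy variables on each path. Suppose the path interiors contain $l$ light variables, $h'\le h$ heavy variables and $q$ clauses, so that $|q-l-h'|\le t$. The number of ways to choose these nodes and their half-edges is at most

$$(Cn)^{h'}\prod_{i<l}(2n_2-2i)\prod_{i<q}(p-1)(\Lambda-pi).$$

Each choice is present with probability $\prod_{i<E}(\Lambda-i)^{-1}$, where $E=l+h'+q+t$.

Put $l'=\min(l,q)\ge l-t$. The first $l'$ factors of each of the two products, together with the first $2l'$ probability factors, contribute at most $2\theta^{l'}$. At most $2h+t$ counting factors remain, each $O(n)$. The remaining probability factors are $t$ more in number. Each is $O(1/n)$, because $E\le2n_2+2h+2t\le3\Lambda/4$. The sequence therefore contributes at most $C^{t+h}\theta^ln^{-t}$. There are at most $2^{t+h}$ ways to distribute the heavy variables among the paths, and summing over the lengths of the light runs costs at most $(1-\theta)^{-(t+h)}$. This proves Eq. (1).

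If (a) fails, put $x=\lfloor\eta h\rfloor+1$. Inside the offending subgraph, take a minimal subgraph with at least $x$ more edges than nodes. It has exactly $x$ more, has minimum degree at least two, and has no component that is a cycle. Marking its branch nodes gives $j\le2x$, $t=j+x$, and fewer than $x/\eta$ heavy variables. Summing Eq. (1) over $j$ gives $(C_\eta x/n)^x$. The sum of this over $1\le x\le\eta\delta n+1$ is $o(1)$ for small $\delta$.

For (b), mark the node in question and the point where its path meets the cycle. Then $j=t\le2$, so Eq. (1) is $O(1)$, and Markov's inequality applies. ∎

View the light variables as edges between clauses, and choose a spanning forest of this graph. Each tree fuses into one XOR tensor. We call these tensors, and the COPY tensors of the remaining core variables, *spiders*. They form a bipartite multigraph $F$ with at least $n_3=\Omega(n)$ vertices.

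Fix a large absolute constant $L$, and put $\varepsilon=1/L$ and $\eta=\varepsilon/10$. Let $\mathcal C$ be the set of vertices of $F$ on cycles of length at most $L$, counting double edges as cycles. Lemma 2 gives three properties.

- **(F1)** A subgraph of $F$ with $v\le\delta n$ vertices has at most $(1+\eta)v$ edges.
- **(F2)** Vertices outside $\mathcal C$ have degree at least three, and those in $\mathcal C$ have degree at least two. A vertex at distance between 1 and $L$ from $\mathcal C$ has exactly one edge that does not lead further from $\mathcal C$.
- **(F3)** The spiders within any fixed distance of $\mathcal C$ contain nodes incident with $O(\log^2n)$ core edges in total.

For (F2), note that XOR spiders have degree at least three and that a light variable outside the forest has a double edge. A second inward edge would give a subgraph with at most $4L+1$ vertices and more edges than vertices, contradicting (F1). For (F3), note that all degrees in $G$ are $O(\log n)$.

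#### 2. Spider diagrams

In a *spider diagram*, each spider is split into a tree of pieces joined by legs. Each edge of $F$ lies inside one bag, where it joins a piece of each of its two spiders. Folds preserve this form. So does merging two bags and fusing along the legs between them.

Leaf removal consists of refactorizations [6]. The initial network is therefore equivalent to the core network together with some scalars. We make this a spider diagram by extending each COPY spider with one piece in the bag of each adjacent clause. Every bag then has at most $p+1$ pieces.

For a constant $r$ chosen later, give the spider $s$ the weight

$$w(s)=(1+\varepsilon)^{g(s)},\qquad g(s)=\min\{r,\max\{0,\,L+r-\operatorname{dist}(s,\mathcal C)\}\}.$$

The weights of neighboring spiders differ by a factor of at most $1+\varepsilon$. Pieces and legs inherit the weight of their spider. Let $\Phi$ be the total weight of all legs. By (F3), initially $\Phi\le2pm$.

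We need one more move, applied when no fold is available.

- **Shift.** Let $\Sigma$ be the set of pieces of a bag $A$ with a leg into a bag $A'$. Let $B$ be a set of pieces of $A$ with no legs to any other bag. Move $B$ and all its incident edges into $A'$, fusing the pieces of $B\cap\Sigma$ with their partners. Any other endpoint of a moved edge is represented in $A'$ by its partner. If it has none, create a new piece joined to it by a new leg.

By the fusion rule, this is a refactorization. It changes $\Phi$ by $w(\partial B)-w(B\cap\Sigma)$, where $\partial B$ is the set of neighbors of $B$ in $A$ outside $B\cup\Sigma$. A diagram is *reduced* if no fold applies and no shift lowers $\Phi$. Finitely many moves reach a reduced diagram, because folds lower $\Phi$ and $\Phi$ takes finitely many values below any bound.

Unrolling a diagram and fusing along all legs gives a graph $\tilde F$. Its projection to $F$ is injective on the edges at each vertex, because every spider is a tree of pieces. Folds and shifts act inside disjoint lifted pairs of bags, so they do not change $\tilde F$. Call the diagram *sparse* if every finite subgraph of $\tilde F$ with $v$ vertices has at most $(1+2\eta)v$ edges.

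**Lemma 3.** *If every bag has at most $\beta=\eta\delta n/10$ pieces, the diagram is sparse.*

*Proof.* Let $X\subseteq\tilde F$ have $v\le\delta n$ vertices. By (F1) and max-flow min-cut, each edge of its image in $F$ can split a unit mass between its ends so that no vertex receives more than $1+\eta$. Pulling this splitting back shows that $X$ has at most $(1+\eta)v$ edges.

Now let $v>\delta n$. The lifted bags form a tree decomposition of $X$, which we root. Take a lowest bag such that at least $\delta n/4$ vertices occur below it but not in it. Each child branch contributes fewer than $\delta n/4+\beta$ of these vertices. A union of branches thus gives a set $I$ with $\delta n/4\le|I|\le\delta n/2+\beta$ and at most $\beta$ outside neighbors. By the first paragraph, at most $(1+\eta)(|I|+\beta)\le(1+2\eta)|I|$ edges meet $I$. Delete $I$ and use induction. ∎

#### 3. Reduced diagrams resist compression

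**Lemma 4.** *Suppose a bond $e$ of a reduced sparse diagram has $k$ legs, of which $k'$ belong to spiders within distance $L$ of $\mathcal C$. If $L$ is large enough, then for an absolute constant $C$,*

$$\log\rho_e\ge k/3-Ck'.$$

*Proof.* Fix a finite subtree $\mathcal S$ containing $e$. Its two sides give edge-disjoint subgraphs $X_+,X_-$ of $\tilde F$. They share the set $\Sigma$ of vertices crossing $e$. Since no fold applies, every lifted spider has at most one piece in each lifted bag, and $|\Sigma|=k$. A vertex is *terminal* on side $\sigma\in\{+,-\}$ if it has an open leg on that side. A nonterminal vertex outside $\Sigma$ has all of its edges from $F$.

*Step 1: a cut inequality.* Let $B$ be a set of nonterminal vertices of $X_\sigma$, and let $\partial B$ be its neighbors in $X_\sigma$ outside $B\cup\Sigma$. We claim that

$$w(B\cap\Sigma)\le w(\partial B). \tag{2}$$

We use induction on the depth of the side. In its first bag $A$, let $B_0$ be the pieces of $B$ with no legs outside $e$, and let $B_1$ be the other pieces of $B$. Since shifting $B_0$ does not lower $\Phi$,

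$$w(B_0\cap\Sigma)\le w(\partial B\cap A)+w(B_1\setminus\Sigma).$$

Each piece of $B_1$ continues into a further branch of $\mathcal S$. Applying the induction hypothesis to these branches gives $w(B_1)\le w(\partial B\setminus A)$. Together these prove Eq. (2).

To remove the weights, apply Eq. (2) to $\{v\in B:w(v)\le t\}$. The boundary of this set consists of vertices of $\partial B$ with weight at most $(1+\varepsilon)t$ and vertices of $B$ with weight in $(t,(1+\varepsilon)t]$. Integrating against $dt/t^2$ gives

$$|B\cap\Sigma|\le(1+\varepsilon)|\partial B|+\varepsilon|B|. \tag{3}$$

*Step 2: linear algebra.* Let $\Gamma_\sigma$ be the adjacency matrix of $X_\sigma$ modulo 2, and define

$$\mathcal K_\sigma=\{z\in\mathbb F_2^{X_\sigma}:\ z=0\text{ on terminals},\ \Gamma_\sigma z=0\text{ outside }\Sigma\}.$$

Let $d_\sigma$ be the dimension of its image under $z\mapsto(z|_\Sigma,(\Gamma_\sigma z)|_\Sigma)$, and put $d=d_++d_-$. We claim that

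$$\log r_e(\mathcal S)\ge k-d. \tag{4}$$

The tensor of side $\sigma$ is the indicator of a linear space of pairs $(y,o_\sigma)$, where $y$ is on the bond and $o_\sigma$ is on the open legs. Let $P_\sigma$ be its projection to $y$, and let $Q_\sigma$ be the set of $y$ that occur with $o_\sigma=0$.

The product of the two sides is the indicator of a linear space of pairs $(o_+,o_-)$. As a matrix, it consists of all-ones blocks in disjoint rows and columns. The blocks are the cosets of the subspace spanned by the pairs with $o_+=0$ or $o_-=0$. Each $y\in P_+\cap P_-$ determines a block, linearly.

If this block is the zero coset, then some $y'\in Q_-$ occurs with the same $o_+$ as $y$. Hence $y-y'\in Q_+$, and $y\in Q_++Q_-$. It follows that

$$\log r_e(\mathcal S)\ge k-\sum_\sigma(\dim P_\sigma^\perp+\dim Q_\sigma).$$

Since $X_\sigma$ is bipartite, $\mathcal K_\sigma$ is the direct sum of a part supported on COPY vertices and a part supported on XOR vertices. The first part lists the solutions with zero open legs, and its image is $Q_\sigma$. The second lists the sums of XOR equations that involve only the bond, and its image is $P_\sigma^\perp$. This proves Eq. (4).

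*Step 3: short cycles.* Let $Y_\sigma$ be the union of the supports of the vectors in $\mathcal K_\sigma$. Let $Z$ consist of $\Sigma$ and all edges of $X_\sigma$ incident with $Y_\sigma$, for both $\sigma$. Every vertex of $Z$ outside $\Sigma$ has degree at least two in $Z$. It either lies in $Y_\sigma$ and has all its edges, or its equation in $\Gamma_\sigma z=0$ forces two edges into $Y_\sigma$.

Call a vertex *singular* if it projects into $\mathcal C$. Let $Z^\circ$ be $Z$ with the singular vertices removed, let $\nu$ be its number of vertices, and put $\Delta=k'+\varepsilon\nu$.

Let $J$ be the set of vertices of $Z^\circ$ joined in $Z$ to a singular vertex. By (F2), each has just one such edge. From each vertex of $J$, walk in $Z$ away from $\mathcal C$ until reaching $\Sigma$ or visiting $L$ vertices. By (F2) these walks are disjoint, so $|J|\le\Delta$.

The graph $Z^\circ$ has no cycle of length at most $L$. By sparsity, its cycle rank is therefore at most $(2\eta+\varepsilon)\nu=O(\Delta)$.

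*Step 4: counting.* Among the nonsingular vertices outside $\Sigma$, let $U$ be those in $Y_\sigma$, and let $R$ be those with a neighbor in $Y_\sigma$, where $\sigma$ is the vertex's side. Put

$$I=U\setminus R,\qquad M=U\cap R,\qquad H=R\setminus U.$$

Let $a\le2k$ count the pairs $(s,\sigma)$ with $s\in\Sigma\cap Y_\sigma$ nonsingular.

Apart from $O(k')$ coordinates, the images that define $d$ depend only on the $|U|+a$ nonsingular coordinates of the vectors $z$. Each vertex of $R\setminus J$ imposes an equation on at least two of these coordinates. The incidence graph of the equations splits, by side and type, into four subgraphs of $Z^\circ$. Deleting $O(\Delta)$ equations makes it a forest. The remaining equations are independent, since in any subfamily some coordinate occurs only once. Thus

$$d\le|I|+a-|H|+O(\Delta). \tag{5}$$

Let $B_\sigma$ consist of the vertices of $M$ on side $\sigma$ and the nonsingular vertices of $\Sigma\cap Y_\sigma$. Let $H'$ be the vertices of $H$ adjacent to $B_\sigma$ on their side $\sigma$. The sets $\partial B_\sigma$ contain only vertices of $H'$ and at most $|J|$ singular vertices. So Eq. (3) gives

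$$a\le|H'|+O(\Delta). \tag{6}$$

The set $I$ is independent, so it meets at least $3|I|$ edges. The edges of $X_\sigma$ that meet $B_\sigma$ are different from these. They have at least three ends at each vertex of $M$, and at least one at each vertex of $H'$. By Eq. (2) for a singleton, they also have an end at each pair counted by $a$. At most $|J|$ of all these edges are missing from $Z^\circ$. Sparsity now gives

$$3|I|+\tfrac12(3|M|+a+|H'|)\le k+|I|+|M|+|H|+O(\Delta).$$

Put $x=|H|-a$, so that $x\ge-O(\Delta)$ by Eq. (6). The last display and Eq. (6) give

$$2|I|+\tfrac12|M|\le k+x+O(\Delta).$$

Combining this with Eq. (5),

$$2d+x+\tfrac12|M|\le k+O(\Delta).$$

Since $d\ge0$, these inequalities bound each of $|I|,|M|,|H|$ by $O(k+\Delta)$. Hence $\nu=O(k)+O(\varepsilon\nu)$, and so $\nu=O(k)$ for small $\varepsilon$. It follows that $d\le k/2+O(\varepsilon k+k')$. All implied constants are absolute, and Eq. (4) finishes the proof. ∎

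### C. Graphical contraction for leaf-free instances

In the leaf-free ensemble, every initial tensor is an XOR tensor. We follow a run with a diagram that starts as $G$. After each contraction, we merge the two bags and then fuse, fold and prune as long as possible. This diagram is equivalent to the network of the run. Each piece represents a *class* of nodes of $G$, and two pieces are adjacent exactly when their classes are.

A *merge sequence of degree $D$* joins classes two at a time, from singletons to a single class, so that no class is ever adjacent to more than $D$ others.

**Lemma 5.** *A run of width $W$ yields a merge sequence of degree $2W$. If the run is connected, only adjacent classes are merged.*

*Proof.* When no move applies, each piece with legs has at least two, and all of them lie in different bonds. Each bag is then injective on each of its bonds. As in the proof of Lemma 1, a bond with $k$ legs has $\rho_e=2^k$. Every bag therefore has at most $W$ legs. A contraction raises this to at most $2W$, and no move increases it.

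In a connected run, the following property is preserved by pruning and by contracting adjacent clusters: each class is a union of clusters, exactly one of which has a nonempty bag, and edges between classes join such clusters. So no bag holds two pieces after fusion. Folds then only remove parallel legs, and the other moves merge adjacent classes. ∎

## IV. Results

### A. Random instances

**Theorem 1.** *For every $p\ge3$ and $\alpha>\alpha_d$ there is $c>0$ such that, w.h.p., every run on a random instance has width at least $cn$.*

*Proof.* Suppose a run has width $W\le\beta/100$, with $\beta$ as in Lemma 3. We maintain an equivalent spider diagram with $\Phi\le2pm$ and at most $\beta$ pieces in every bag. The initial diagram has these properties.

Such a diagram is sparse by Lemma 3. Reduce it, which preserves sparsity and does not increase $\Phi$. Legs of spiders within distance $L$ of $\mathcal C$ have weight $(1+\varepsilon)^r$, so there are at most $2pm(1+\varepsilon)^{-r}$ of them. By Lemmas 1 and 4, the number $k_A$ of legs of a bag $A$ satisfies

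$$k_A\le3W+Cpm(1+\varepsilon)^{-r}\le\beta/10,$$

provided the constant $r$ is large enough.

Suppose $A$ has $i$ pieces without legs. These are whole spiders, so (F2) and sparsity give

$$(3i-|\mathcal C|)/2\le(1+2\eta)(i+k_A).$$

The bag therefore has at most $4k_A+2|\mathcal C|\le\beta/2$ pieces. After the next contraction, every bag has at most $\beta$ pieces and $\Phi$ has not increased. The induction continues.

At the end of the run there is one bag and it has no legs. The same bound gives it at most $2|\mathcal C|=o(n)$ pieces. But it contains all $\Omega(n)$ spiders, a contradiction. ∎

Any contraction without compression has width at most $pm$, so the optimum is $\Theta(n)$. Below $\alpha_d$ the core is w.h.p. empty, and the first sweeps leave only scalars [6]. Thus $\alpha_d$ separates polynomial from exponential cost, whatever order is used.

### B. Leaf-free instances with connected orders

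Random cubic graphs w.h.p. have edge expansion bounded below by a positive constant [17]. Hence $G$ has diameter $O(\log n)$. Moreover, for some constant $\kappa>0$, at least $\kappa n$ edges leave every set of between $N/3$ and $2N/3$ nodes.

**Theorem 2.** *W.h.p. the minimum width of a connected run on a leaf-free instance is $\Theta(\sqrt n)$.*

*Proof.* For the upper bound, cut a spanning tree of $G$ into $O(\sqrt n)$ connected sets of $O(\sqrt n)$ nodes. Contract each set, and then continue in any connected order. In the first phase every tensor has $O(\sqrt n)$ legs. In the second, each bag is one piece, which after folding has at most one leg to each other bag. Lemma 1 shows that sweeping does at least as well.

For the lower bound, consider a merge sequence of degree $D\le c\sqrt n$ with connected classes. Put $s=\lceil4ND/(\kappa n)\rceil$, and call a class *big* if it has at least $s$ nodes. Stop when the big classes first cover $N/3$ nodes. They then cover fewer than $N/3+2s$ nodes, so at least $\kappa n$ edges join big classes to small ones. These edges use at most $DN/s\le\kappa n/4$ pairs of classes.

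We bound the probability that such a partition exists. There are at most $2^{4n}$ choices for the set of half-edges internal to classes. Fix this set and its internal pairing. The classes are then determined, and the remaining pairing is uniform.

Reveal the remaining half-edges of the big classes one at a time, as long as at least $\kappa n/4$ pairs are unrevealed. Call a step a *repeat* if it joins a big class to a small class already seen adjacent to it. While the degree bound holds, a repeat has conditional probability at most $12sD/(\kappa n)$. At least $\kappa n/2$ of the at most $2n$ steps must be repeats. The total probability is at most

$$2^{6n}\,(CD^2/n)^{\kappa n/2},$$

which is $o(1)$ for small $c$. Lemma 5 completes the proof. ∎

### C. Leaf-free instances with arbitrary orders

**Theorem 3.** *W.h.p. every run on a leaf-free instance has width $\Omega((n/\log n)^{1/7})$. Conversely, a randomized polynomial-time procedure w.h.p. finds a contraction order for which the sweeping algorithm has width $O(n^{1/7}\log^6n)$.*

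#### 1. Lower bound

We follow the counting method of Ref. [7]. Take a merge sequence of degree $D\le c(n/\log n)^{1/7}$, and put $s=\lceil D\log n\rceil$. Initially all nodes are active. Whenever a class has at least $s$ active nodes, turn them into a *block* and deactivate them. The nodes still active at the end form the last block.

This gives $K\le N/s+1$ blocks, each with fewer than $2s$ nodes. When a block is formed, its active neighbors lie in at most $D$ other classes. The active nodes of each such class later enter a single block. So at most $DK$ pairs of blocks are adjacent.

There are at most $K^N$ assignments of nodes to blocks, and at most $K^{2DK}\le C^n$ lists of adjacent pairs. Given both, only $O(s^2DK)=O(sDn)$ pairs of half-edges are allowed. At most $\binom{CsDn}{2n}\le(C'sD)^{2n}$ of the $(2n)!$ configurations use only allowed pairs. The probability that such a sequence exists is therefore at most

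$$C^n(n/s)^{5n/3}(sD/n)^{2n}=(C^3D^6s/n)^{n/3}.$$

This is $o(1)$ for small $c$, and Lemma 5 gives the bound.

#### 2. The target graph

For the upper bound, we label the nodes by bit strings so that neighbors have similar labels. We then contract all nodes with the same label into one tensor. Some labels are planted so that the resulting diagram folds to one piece per bag.

Let $\ell=\lfloor\log(n^{1/7}/\log n)\rfloor$. A Hamilton cycle in a random cubic graph can w.h.p. be found in randomized polynomial time [18]. Since $m$ is even, the cycle gives a proper 3-edge-coloring. Deleting one color leaves disjoint cycles, and we number the edges along each of them consecutively. Every edge of the cubic graph has two halves in $G$, which we number 1 and 2.

The labels have $6\ell$ coordinates $i=(j,\tau,r)$, with $j\in\{1,2,3\}$, $\tau\in\{1,2\}$ and $1\le r\le\ell$. Form $G_i$ from $G$ by deleting half $\tau$ of

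- every edge of color $j$, and
- every edge whose number, on the cycles that avoid color $j$, is congruent to $r$ modulo $\ell$.

Each component of $G_i$ has at most $2\ell$ clauses. It thus has at most $8\ell$ nodes and diameter at most $4\ell$. Each edge of $G$ is deleted for all coordinates in one group $(j,\tau,\cdot)$, and for two other coordinates.

Let $\mathcal T\subseteq\mathbb F_2^{6\ell}$ consist of the vectors supported on one group and at most two other coordinates. Then

$$D:=|\mathcal T|=O(2^\ell\ell^2)=O(n^{1/7}\log n).$$

Order the coordinates as $1,\dots,6\ell$. Let $H_k$ be the graph on the strings whose bits after the $k$th are zero, in which distinct $a,a'$ are adjacent if $a+a'\in\mathcal T$. The target graph is $H_{6\ell}$.

#### 3. Planting the labels

Take a breadth-first spanning tree of $G$ with root $o$. It omits $n/3+1$ edges. The ball of radius $4\ell+3$ around a given node contains a cycle with probability $O(2^{4\ell}/n)=o(1)$. So w.h.p. there are $\Omega(n)$ omitted edges $uv$, with $u,v\ne o$, for which this ball around $u$ is a tree.

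For such an edge, let $u',v'$ be the parents of $u,v$. Call the path $u'uvv'$ a *site*. Its *ear* is the site together with the tree paths from $u'$ and $v'$ to $o$. An ear has $O(\log n)$ nodes.

One site *conflicts* with another if its ear meets a component of some $G_i$ that meets the other site. Each site conflicts in this way with $O(\log^3n)$ others. A greedy choice therefore gives $\Omega(n/\log^3n)$ sites with no conflict in either direction.

From these, select $q_k=\lceil4\cdot2^kD\ln n\rceil$ sites for each *stage* $k=1,\dots,6\ell$. There are enough sites, since $\sum_kq_k=O(n/\log^4n)$.

Each site of stage $k$ independently draws a uniform vertex $a$ of $H_k$ and a uniform $t\in\mathcal T\cap V(H_k)$. Writing a bar for clearing bit $k$, its nodes receive the labels

$$\varphi(u')=\bar a,\qquad\varphi(u)=a,\qquad\varphi(v)=a+t,\qquad\varphi(v')=\overline{a+t}.$$

A given pair $(a,t)$ is missed with probability at most $n^{-4}$. So w.h.p. every pair is drawn in every stage.

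Delete the three edges of every selected site from every $G_i$, and call the resulting components *cells*. A cell contains at most one site node, because there are no conflicts and the ball around each site is a tree. Also, the cells of $u$ and $v$ meet their own ear only in $u$ and $v$. Indeed, the two tree paths are shortest paths, so inside the ball they stay in the branches through $u'$ and $v'$.

We make bit $i$ of $\varphi$ constant on each cell of coordinate $i$, by the first rule that applies.

1. If the cell contains a site node, use that node's bit.
2. If the cell meets an ear of stage at most $i$, use 0.
3. Otherwise use an independent uniform bit.

The labels across any edge of $G$ now differ by an element of $\mathcal T$. Moreover, all nodes of a stage-$k$ ear other than $u$ and $v$ have labels in $H_{k-1}$. To see this, note that a cell of such a node either follows rule 2 in the coordinates $i\ge k$, or contains that ear's own $u'$ or $v'$.

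#### 4. Cluster sizes

For a node $x$, let $k(x)$ be the least stage of an ear that meets one of its cells. Put $k(x)=6\ell+1$ if there is no such ear.

Each bit $i<k(x)$ of $\varphi(x)$ comes either from rule 3 or from a site of stage greater than $i$. In the second case it equals $a_i$ or $a_i+t_i$. Conditionally on all the vectors $t$, these bits are independent and uniform.

For $k\le6\ell$, at most $O(q_k\log^3n)$ nodes have $k(x)=k$. The expected number of nodes with any given label is therefore at most

$$N2^{-6\ell}+\sum_{k=1}^{6\ell}O(q_k\log^3n)\,2^{1-k}=O(n^{1/7}\log^6n). \tag{7}$$

Each label depends on at most $6\ell$ of the independent choices, and each choice affects $O(\log^2n)$ nodes. We can thus split the nodes into $O(\log^3n)$ sets, within each of which the labels are independent. Apply Chernoff's bound in each set and take a union bound. W.h.p. every label is then used at most twice the bound in Eq. (7), plus $O(\log^4n)$, times.

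The first phase of our order contracts the nodes of each label into one tensor. Even without compression, this phase has width $O(n^{1/7}\log^6n)$.

#### 5. Folding

Fuse and fold the resulting diagram as long as possible. Adjacent nodes with equal labels then lie in the same piece, and each piece has at most one neighbor in each other bag.

We show by induction on $k$ that there are pieces $\hat a$, one in each bag $a\in H_k$, such that every edge of $H_k$ is present between them. For $k=0$, take $\hat0$ to be the piece containing $o$. Once the claim holds for $k$, uniqueness of neighbors has the following consequence: a path of $G$ that starts at $o$, and whose labels stay in $H_k$, remains in the pieces $\hat a$.

Assume the claim for $k-1$, and consider a site of stage $k$. Its two tree paths have labels in $H_{k-1}$, so $u'$ and $v'$ lie in the distinguished pieces of their bags.

For each $a\in H_k\setminus H_{k-1}$, some site has $\varphi(u)=a$. The distinguished piece of bag $\bar a$ therefore has a neighbor in bag $a$. This neighbor is unique, and we define it to be $\hat a$. Now at every site of stage $k$, the node $u$ lies in $\hat a$ and $v$ lies in $\widehat{a+t}$. Since all pairs $(a,t)$ were drawn, every edge of $H_k$ is present. This proves the claim.

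As $G$ is connected, every node lies in a distinguished piece. The diagram is exactly $H_{6\ell}$, with one XOR piece per bag. By Lemma 1, the numerical sweeps reach bond dimensions no larger than those of this diagram.

In the second phase, for $k=6\ell,\dots,1$, contract the pairs of tensors whose labels differ only in bit $k$. These pairs are adjacent, so each bag remains a single piece. The set $\mathcal T$ is closed under clearing bits, so this step turns $H_k$ into $H_{k-1}$. Throughout the step, a bag has at most $2D$ neighbors. Each tensor thus has size at most $2^{2D}$ after sweeping, and at most $2^{4D}$ just after a contraction.

Both phases have width $O(n^{1/7}\log^6n)$, and every step of the construction takes polynomial time. This proves Theorem 3. ∎

## V. Conclusion

We have determined the optimal scaling of losslessly compressed TN contraction on the two ensembles of Ref. [6]. Past the dynamical transition, the cost is exponential for every order and every exact two-tensor refactorization. On leaf-free instances the cost is provably subexponential. Connected orders cannot do better than $\exp[\Theta(\sqrt n)]$, while outer products bring the same algorithm down to the optimal $\exp[n^{1/7+o(1)}]$.

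The lower bounds concern this method on the standard COPY/XOR network. They do not apply to Gaussian elimination, or to first deleting a redundant clause from a leaf-free instance as noted in Ref. [6]. Our results are also asymptotic. The logarithmic factors in Theorem 3 are large at accessible sizes, and we have run no simulations. It remains open to close the polylogarithmic gap in that theorem and to find a practical heuristic that exploits outer products in the same way.
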